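# Product-form bounds for weakly reversible stochastic reaction networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anderson and Nguyen studied stochastic reaction networks with non-mass-action kinetics under complex balance, where the stationary distribution has product form. For a class of kinetics containing all power laws, we replace complex balance by weak reversibility. We prove that the stationary distribution exists and is bounded by the product form times an exponential factor, uniformly in the communicating class and the volume. For mass action this improves the best known bound $x!\,\pi(x)\le e^{o(|x|\log|x|)}$ to the optimal $e^{O(|x|)}$. At large volume, the stationary concentrations stay in a compact subset of the open orthant except with exponentially small probability, and the non-equilibrium potentials have subsequential limits that are Lyapunov functions. An explosive reversible example shows that some regularity of the kinetics is necessary.

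## 1. Introduction

A reaction network is a finite set of reactions $y_r\to y_r'$ between distinct complexes $y_r,y_r'\in\mathbb N^d$, where $\mathbb N=\{0,1,\dots\}$. It is *weakly reversible* if every reaction lies on a directed cycle. The associated Markov chain jumps from $x$ to $x-y_r+y_r'$ at a rate $\lambda_r(x)$, which is positive exactly when $x\ge y_r$. Under weak reversibility every jump can be undone by completing a cycle, so all communicating classes are closed. We write $|\cdot|$ for the $\ell^1$ norm.

Given functions $\theta_i:\{1,2,\dots\}\to(0,\infty)$, put $\Theta(x)=\prod_i\theta_i(1)\cdots\theta_i(x_i)$. The kinetics studied in [1, 2] is
$$\lambda_r(x)=\kappa_r\,\frac{\Theta(x)}{\Theta(x-y_r)}\qquad(x\ge y_r).\tag{1}$$
Mass action is the case $\theta_i(n)=n$.

### Previous results

If the rate constants are complex balanced with equilibrium $c$, then $c^x/\Theta(x)$ is a stationary measure [1]. Under this hypothesis, Anderson and Nguyen [2] proved summability and non-explosion when $\theta_i\to\infty$. For $\theta_i(n)\sim A_in^{\alpha_i}$ they also proved that the scaled non-equilibrium potential converges to a Lyapunov function, extending [3].

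Without complex balance, the strongest results concern mass action. Cappelletti and Cuniberti [4] and Peng, Deng, Zou and Li [5] recently proved the Anderson–Kim conjecture that weakly reversible mass-action chains are positive recurrent. The paper [4] allows state-dependent rate coefficients bounded above and below. The paper [5] also proves that, on each class and for every $\delta>0$,
$$x!\,\pi(x)\le C_\delta\exp\big(\delta\,\|x\|_\infty\log(2+\|x\|_\infty)\big),\tag{2}$$
where $C_\delta$ depends on the class and the rate constants. This gives no control as the volume grows.

Tail asymptotics in one dimension are in [6]. Large deviations for a class of strongly endotactic networks are in [7]. Deterministic permanence of weakly reversible mass-action systems is proved in [8, 9].

### New results

**Definition.** Let $\ell:\{1,2,\dots\}\to(0,\infty)$ be nondecreasing and unbounded, with $\ell(2n)\le\rho\,\ell(n)$. Suppose each species is either

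- *growing*: $\theta_i=\ell^{\alpha_i}$ with $\alpha_i>0$; or
- *saturating*: $\theta_i\equiv b_i>0$.

The kinetics is *regular* if, for some $K\ge1$,
$$K^{-1}\frac{\Theta(x)}{\Theta(x-y_r)}\le\lambda_r(x)\le K\frac{\Theta(x)}{\Theta(x-y_r)}\qquad(x\ge y_r).$$

Bounded factors in the $\theta_i$ are absorbed in $K$. The definition therefore covers the kinetics of [4, 5], the power laws of [2], and their mixtures with Michaelis–Menten rates $b_in/(k_i+n)$.

**Theorem 1.** *Consider a weakly reversible network with regular kinetics. There is $C\ge1$, depending only on the network, the exponents $\alpha_i$, $\rho$ and $K$, with the following property. Let $\Gamma$ be a class, and suppose $b_i\ge e^{2C}$ for every saturating species that is unbounded on $\Gamma$. Then the chain on $\Gamma$ is non-explosive and positive recurrent, and its stationary distribution satisfies*
$$\sum_{x\in\Gamma}\pi(x)\,\frac{\Theta(x)}{\Theta(x')}\,e^{-C|x-x'|}\le4\qquad\text{for every }x'\in\Gamma.\tag{3}$$

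The queue $0\rightleftharpoons A$ shows that a lower bound on $b_i$ is needed. Taking $\ell(n)=n$ gives the following.

**Corollary 2.** *For a weakly reversible network with kinetics (1), arbitrary $\kappa_r>0$, and $\theta_i(n)\asymp n^{\alpha_i}$ with $\alpha_i>0$, the chain is non-explosive and positive recurrent on every class $\Gamma$, and*
$$\pi(x)\le C_\Gamma\,\frac{e^{C|x|}}{\prod_i(x_i!)^{\alpha_i}},$$
*with $C$ independent of $\Gamma$.*

This sharpens (2). Complex-balanced systems show that it is optimal up to the constants.

The constant in (3) does not depend on the normalization of $\ell$, so we can vary the volume. Assume $\theta_i(n)/n^{\alpha_i}\to A_i\in(0,\infty)$ with $\alpha_i>0$. Following [2], replace $\kappa_r$ in (1) by $\kappa_rV^{1-\alpha\cdot y_r}$. The fluid limit is
$$\dot\xi=\sum_r\kappa_r\prod_i(A_i\xi_i^{\alpha_i})^{y_{ri}}\,(y_r'-y_r).\tag{4}$$
Fix states $x^V$ with $x^V/V\to\bar\xi\in\mathbb R_{>0}^d$. Let $\pi^V$ be the stationary distribution on the class $\Gamma^V$ of $x^V$. Let $S$ be the span of the reaction vectors $y_r'-y_r$, and put
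$$\mathcal P=(\bar\xi+S)\cap\mathbb R^d_{>0},\qquad \mathcal V(\xi)=\sum_i\alpha_i(\xi_i\log\xi_i-\xi_i+1).$$

**Theorem 3.** *For every weakly reversible network and all $\kappa_r>0$, the following hold.*

*(a) There is $\eta>0$ such that $\pi^V\{x:x/V\notin[\eta,1/\eta]^d\}\le e^{-\eta V}$ for all large $V$.*

*(b) Every sequence $V\to\infty$ has a subsequence along which*
$$-V^{-1}\log\pi^V(x)\to\Phi(\xi)\quad\text{whenever }x\in\Gamma^V,\ x/V\to\xi\in\mathcal P.$$
*The function $\Phi:\mathcal P\to[0,\infty)$ is locally Lipschitz and nonincreasing along solutions of (4). Its zero set is nonempty and compact, and $\Phi(\xi)\ge\mathcal V(\xi)-\mathcal V(\xi')-C|\xi-\xi'|$ for all $\xi,\xi'\in\mathcal P$.*

Finally, the hypothesis $\theta_i\to\infty$ of [2] is not enough once complex balance is dropped.

**Theorem 4.** *There is a reversible network with five species and kinetics (1), with $n\le\theta_i(n)\le n^{39}$ for all $i$ and $n$, whose chain is explosive.*

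### Method

We tilt $\pi$ by $e^{p\cdot x}$. Sections 2 and 3 show that, if the rates match $p$ on the bulk of the tilted law, then this law concentrates on the minimizers of $p\cdot x$. Section 4 constructs a family of tilts in which the dominant members at each state match the rates there. Summing over the family gives (3).

Measuring a jump by its unused molecules, and applying Dickson's lemma to the resulting barriers, are ideas from [4, 5]. Selecting among affine functions goes back to [8] and is used in [4, 5]. Those papers use finitely many directions, with errors proportional to $\log|x|$. Our local estimate is uniform over all $p\in\mathbb R^d$, and our selection has bounded errors. Lemma 5 adapts Buchberger's completion procedure [10].

We use Dickson's lemma in two forms. Every subset of $\mathbb N^d$ has finitely many minimal elements, and every infinite sequence in $\mathbb N^d$ has terms $x_k\le x_l$ with $k<l$.

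## 2. Barriers

In Sections 2 and 3 the network is weakly reversible and *conservative*, meaning $|y_r|=|y_r'|$ for all $r$. All classes are then finite.

Let $(G,\preceq)$ be a totally ordered abelian group and $\varphi:\mathbb Z^d\to G$ a homomorphism. For each complex $y$, let $Z_y\subseteq\mathbb N^d$ be upward closed. Form an undirected multigraph on $\mathbb N^d\cup\{\partial\}$ with

- *reaction edges* $\{z+y_r,z+y_r'\}$ for $z\in\mathbb N^d$;
- *exit edges* $\{z+y,\partial\}$ for $z\in Z_y$.

Such an edge has *level* $\varphi(z)$. With the convention $\partial+w=\partial$, translation by $w\in\mathbb N^d$ maps edges to edges and adds $\varphi(w)$ to their levels. A *$t$-path* is a path whose levels are all $\preceq t$. Let $B(x)$ be the least $t$ for which a $t$-path joins $x$ to $\partial$, with $B(x)=\infty$ if there is no path.

**Lemma 5.** *There are a finite set $F\subset G$ and a finitely generated submonoid $M\subseteq G_{\succeq0}$ such that $\varphi(x)-B(x)\in F+M$ whenever $B(x)\ne\infty$.*

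*Proof.* Order the states by $\varphi$, breaking ties lexicographically, and put $\partial$ below all of them. "Lower" and "higher" refer to this translation-invariant total order.

A *rule* is a triple $(\xi,\eta,s)$ in which $\xi\in\mathbb N^d$, the vertex $\eta$ is $\partial$ or a lower state in the class of $\xi$, and a $(\varphi(\xi)+s)$-path joins $\xi$ to $\eta$. The rule *$t$-applies* to $x$ if $x\ge\xi$ and $\varphi(x)+s\preceq t$. It then rewrites $x$ as $\eta+(x-\xi)$, a lower vertex joined to $x$ by a $t$-path. Repeated rewriting terminates, because classes are finite.

Start with one rule for each reaction, from its higher complex $\xi$ to its lower one, with $s=-\varphi(\xi)$. Add the rule $(z+y,\partial,-\varphi(y))$ for each minimal $z\in Z_y$. Every edge of level $\preceq t$ is a $t$-application of one of these finitely many rules.

Consider any finite set of rules containing these, and let $D$ bound $|\xi|$ over the set. Call $(x,t)$ a *defect* if no rule $t$-applies to $x$, although a $t$-path joins $x$ to a lower vertex. Its *slack* is $t-\varphi(x)$.

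*Claim. For each defect $(x,t)$ there is a defect $(e,t')$ with $|e|\le2D$ and no greater slack.*

Consider sequences that start at $x$, stop on first reaching a vertex lower than $x$, and have consecutive terms related by a $t$-application in one direction or the other. Such sequences exist. Choose one whose highest term $u$ is as low as possible and, subject to this, occurs as few times as possible. The first step goes up, so $u$ is an interior term. Its two neighbours arise by applying rules with left sides $\xi_1,\xi_2$ to $u$.

Let $\zeta$ be the coordinatewise maximum of $\xi_1$ and $\xi_2$. Write $u=\zeta+w$ and $t'=t-\varphi(w)$. Both rules $t'$-apply to $\zeta$. Rewrite the two results by $t'$-applications as long as possible, obtaining $e_1$ and $e_2$, where $e_1$ corresponds to the predecessor of $u$.

If $e_1=e_2$, or if $e_1+w$ is lower than $x$, then these rewritings, translated by $w$, let us avoid this occurrence of $u$. That contradicts our choice. So the higher vertex $e$ among $e_1,e_2$ gives a defect $(e,t')$, and $\varphi(e+w)\succeq\varphi(x)$. Since $|e|=|\zeta|\le2D$, the claim follows.

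If $(x,t)$ is a defect, so is $(x,t_x)$, where $t_x$ is the least level at which $x$ is joined to a lower vertex. Only finitely many states have $|x|\le2D$. By the claim, if defects exist, one of them therefore has least slack. For such a defect $(x,t)$, add the rule $(x,\eta,t-\varphi(x))$, where $\eta$ is the first lower vertex on a connecting $t$-path, and repeat.

Adding rules only removes defects, so the chosen defects $(x_k,t_k)$ have nondecreasing slacks. If $k<l$ and $x_k\le x_l$, the $k$th new rule would $t_l$-apply to $x_l$, which is impossible. By Dickson's lemma, the process stops at a finite set of rules with no defects.

Now let $t=B(x)\ne\infty$. Since there are no defects, $t$-applications rewrite $x=x_0$ successively as $x_1,\dots,x_k=\partial$. Let $s_j$ be the parameter of the rule applied to $x_j$. Minimality of $t$ forces $t=\varphi(x_j)+s_j$ for some $j<k$. Hence
$$\varphi(x)-B(x)=-s_j+\sum_{i<j}\big(\varphi(x_i)-\varphi(x_{i+1})\big).$$
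Take $F$ to consist of the values $-s$, and let $M$ be generated by the differences $\varphi(\xi)-\varphi(\eta)$ over rules with $\eta\ne\partial$. ∎

## 3. A uniform estimate for tilted stationary laws

Call $(p,q,a)\in\mathbb R^d\times\mathbb R^d\times[1,\infty)$ *$N$-admissible* if, for every $v\in\mathbb Z^d$ with $|v|\le N$, either $p\cdot v=q\cdot v=0$, or both numbers have the same sign and modulus at least $Na$.

**Proposition 6.** *For each conservative weakly reversible network there is $N$ with the following property. Let $\pi$ be the stationary distribution on a class $\Gamma$, for any rates $\lambda_r$. Let $(p,q,a)$ be $N$-admissible, and let $\nu$ be the probability measure proportional to $\pi(x)e^{p\cdot x}$. Put*
$$\Delta(x)=\max_{r:\,y_r\le x}\big|\log\lambda_r(x)-(p+q)\cdot y_r\big|,$$
*with $\max\emptyset=0$. If*
$$\sum_{x:\,\Delta(x)>a}\nu(x)e^{\Delta(x)}\le e^{-N(a+|q|)},\tag{5}$$
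*then $\nu$ gives mass at least $1/2$ to the minimizers of $p\cdot x$ on $\Gamma$.*

Any larger $N$ has the same property.

*Proof.* Suppose there is a counterexample for each $N=n$, and index its data by $n$. Put
$$\epsilon_n=e^{-n(a_n+|q_n|)},\qquad m_n(\xi)=\nu_n\{x:x\ge\xi\}\quad(\xi\in\mathbb N^d).$$

**Step 1: orders of magnitude.** Fix a nonprincipal ultrafilter on the indices; "almost all $n$" refers to it. Let $\mathbb G$ be the group of real sequences modulo those for which, for some $k$, $|s_n|\le ka_n$ for almost all $n$. Comparison for almost all $n$ makes $\mathbb G$ totally ordered. Write $[s_n]$ for a class, and allow $\log0=-\infty$. For nonnegative sequences,
$$[\log(s_n+s_n')]=\max\{[\log s_n],[\log s_n']\}.$$

Define $\varphi(v)=[q_n\cdot v]$ and $G=\varphi(\mathbb Z^d)$. By admissibility, $\varphi(v)=0$ implies $p_n\cdot v=0$ for almost all $n$. The kernel of $\varphi$ is finitely generated, so almost every $p_n$ induces a homomorphism $p_n:G\to\mathbb R$. For each $g\succ0$ in $G$, we have $p_n(g)\ge1$ for almost all $n$.

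For $x\in\mathbb N^d$, let $\mu(x)$ be the minimum of $\varphi$ on the class of $x$, and set
$$H(x)=\max\{\varphi(x)+[\log m_n(x)],\ \mu(x)\}\in\mathbb G.$$
The function $m_n$ is coordinatewise nonincreasing. So is $\mu-\varphi$, since paths can be translated. Hence $H-\varphi$ is nonincreasing.

We claim that $H$ is constant on every class. Steps 2–4 derive a contradiction from the opposite assumption.

**Step 2: the critical transitions.** Some transition $z+y_r\to z+y_r'$ then lowers $H$. For fixed $r$, the quantity $H(z+y_r)-\varphi(z)$ is nonincreasing in $z$. By Dickson's lemma it attains a maximum $\delta$ over all transitions that lower $H$. Put $E=H-\delta$. Then
$$E(z+y_r)\ne E(z+y_r')\ \Longrightarrow\ E(z+y_r),\,E(z+y_r')\preceq\varphi(z).\tag{6}$$
Indeed, translate by $z$ a directed cycle through reaction $r$. The maximum of $H$ on this cycle is attained at the source of a transition that lowers $H$.

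The sets
$$Z_y=\{z:E(z+y)\prec\varphi(z)\}$$
are upward closed. Call $(z,r)$ *critical* if $E(z+y_r)=\varphi(z)$ and $z\in Z_{y_r'}$. A transition attaining $\delta$ gives a critical pair $(z_0,r_0)$. By monotonicity, for every $z\ge z_0$, either $(z,r_0)$ is critical or $z\in Z_{y_{r_0}}$.

**Step 3: a test function.** Let $B$ be the barrier function of Section 2 for these sets $Z_y$. Then $B\succeq E$. Indeed, by (6), $E$ is constant along the reaction edges of a path from $x$ whose levels are all $\prec E(x)$, so such a path cannot use an exit edge. Define
$$f_n(x)=\begin{cases}e^{p_n(B(x))}&\text{if }B(x)=E(x),\\0&\text{otherwise.}\end{cases}$$
For almost all $n$, the following hold simultaneously for all $z$, $y$ and $r$.

1. If $z\in Z_y$, then $f_n(z+y)\le\frac12e^{p_n\cdot z}$.
2. If $(z,r)$ is critical, then $f_n(z+y_r)=e^{p_n\cdot z}$.
3. If $f_n(z+y_r')>f_n(z+y_r)$, then $z\in Z_{y_r}$ and $f_n(z+y_r')\le e^{p_n\cdot z}$.

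For property 1 we may assume $B(z+y)=E(z+y)$. By Lemma 5, the positive element $\varphi(z)-B(z+y)$ has the form $g+\sum_jk_jg_j$. Here $g$ lies in a fixed finite set, the $g_j\succeq0$ generate $M$, and $k_j\in\mathbb N$. For each $g$, only finitely many vectors $(k_j)$ are minimal among those making this expression positive. Almost every $p_n$ is at least $1$ on these finitely many expressions and nonnegative on the $g_j$. Hence $p_n\cdot z-p_n(B(z+y))\ge1$.

For property 2, the reaction edge followed by the exit edge shows that $B(z+y_r)\preceq\varphi(z)=E(z+y_r)$.

For property 3, write $x=z+y_r$ and $x'=z+y_r'$. Since $f_n(x')>0$, we have $B(x')=E(x')$. If $E(x)=E(x')\succeq\varphi(z)$, then $B(x)=B(x')$ and $f_n(x)=f_n(x')$, which is excluded. Together with (6), this shows that $E(x)$ and $E(x')$ are both $\preceq\varphi(z)$ and are not both equal to it. Property 1 now gives $f_n(x')\le e^{p_n\cdot z}$. If $E(x)=\varphi(z)$, then $(z,r)$ is critical, and property 2 gives $f_n(x)\ge f_n(x')$. So $z\in Z_{y_r}$.

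**Step 4: flux balance.** Put $J_n(z,r)=\nu_n(z+y_r)\lambda_{r,n}(z+y_r)e^{-p_n\cdot y_r}$. Stationarity gives
$$\sum_{z,r}J_n(z,r)\,e^{-p_n\cdot z}\big(f_n(z+y_r')-f_n(z+y_r)\big)=0.$$
By properties 1–3, the sum of $J_n$ over critical pairs is at most $2\sum_r\sum_{z\in Z_{y_r}}J_n(z,r)$. The last sentence of Step 2 then yields
$$\sum_{z\ge z_0}J_n(z,r_0)\le3\sum_r\sum_{z\in Z_{y_r}}J_n(z,r).$$
Using (5) on both sides,
$$e^{q_n\cdot y_{r_0}-a_n}\big(m_n(z_0+y_{r_0})-\epsilon_n\big)\le3\sum_re^{q_n\cdot y_r}\Big(\epsilon_n+e^{a_n}\!\!\sum_{z\text{ minimal in }Z_{y_r}}\!\!m_n(z+y_r)\Big).\tag{7}$$

There are finitely many terms, and we compare the classes of their logarithms. Since $H(z_0+y_{r_0})\succ H(z_0+y_{r_0}')\succeq\mu(z_0+y_{r_0})$, the main term on the left has class
$$H(z_0+y_{r_0})-\varphi(z_0)=\delta.$$
The same inequality shows that $\delta$ exceeds an element of $G$. The terms containing $\epsilon_n$ have class below every element of $G$. Each remaining term has class at most $H(z+y_r)-\varphi(z)\prec\delta$. This contradicts (7) and proves the claim.

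**Step 5: conclusion.** Since $m_n\le1$, we have $H=\mu$ at a minimizer of $\varphi$ in each class. By the claim, $H=\mu$ everywhere.

The set $U=\{x:\varphi(x)\succ\mu(x)\}$ is upward closed. Each of its finitely many minimal elements $\xi$ has $[\log m_n(\xi)]\prec0$. Hence $\nu_n(U)<1/2$ for almost all $n$.

For each such $\xi$, fix $\xi'$ in its class with $\varphi(\xi')\prec\varphi(\xi)$. Every state can be moved out of $U$ by finitely many replacements $\xi+w\mapsto\xi'+w$. For almost all $n$, all these replacements lower $p_n\cdot x$. Within one class, the states outside $U$ have equal $\varphi$, and hence equal $p_n\cdot x$. They are therefore minimizers of $p_n\cdot x$. This contradicts the choice of the counterexamples. ∎

## 4. A family of tilts

Let the $\theta_i$ be as in the definition of regular kinetics, and put $u_i(x)=\log\theta_i(\max\{x_i,1\})$.

**Proposition 7.** *For every $N$ there is $A_0$, depending only on $N,d,\alpha,\rho$, for which the following exist: countably many $N$-admissible triples $(p_j,q_j,a_j)$ with $a_j+|q_j|\le A_0$, and affine functions $\psi_j$ with gradients $p_j$, such that $W=\sum_je^{\psi_j}$ is positive and finite on $\mathbb N^d$ and*
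$$\sum_{j:\,\Delta_j(x)>a_j}\exp\big(\psi_j(x)+\Delta_j(x)+N(a_j+|q_j|)\big)\le\tfrac12W(x)\qquad(x\in\mathbb N^d).\tag{8}$$
*Here $\Delta_j(x)=N(1+|u(x)-p_j-q_j|)$.*

*Proof.* Constants depend only on $N,d,\alpha,\rho$. The integer $L$ will be large in terms of them.

Number the saturating species first and set $\alpha_i=1$ for them. Put $X_i=\alpha_ix_i+1$. Let $\tau:[1,\infty)\to\mathbb R$ be the piecewise linear interpolation of $\log\ell$, and let $\tau_0=\tau(1)$. The doubling condition gives a constant $\gamma\ge1$ with
$$0\le\tau(Y)-\tau(X)\le\gamma\big(1+\log(Y/X)\big)\qquad(1\le X\le Y).\tag{9}$$
In particular, $u_i(x)=\alpha_i\tau(X_i)+O(1)$ for growing species. Define $n(s)=\min\{X\ge1:\tau(X)\ge s\}$. Below, $\sigma$ ranges over the permutations of $\{1,\dots,d\}$ that fix the saturating species.

**Step 1: linear forms.** Consider the finitely many forms
$$T\mapsto\sum_k\alpha_{\sigma(k)}v_{\sigma(k)}T_k\quad(v\in\mathbb Z^d,\ |v|\le N),\qquad T\mapsto T_k-T_{k-1}.\tag{10}$$
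By descending induction on $k$, choose finite sets $\mathcal B_k\ni0$ of linear forms in $T_1,\dots,T_{k-1}$ with the following property. Every nonzero form in (10), and every nonzero difference of two members of one $\mathcal B_l$, equals $c\,(T_k-\beta(T))$ for some $k$, some $\beta\in\mathcal B_k$ and some $c\ne0$. Let $c_0\in(0,1]$ be a lower bound for these $|c|$.

Call $(T,Q)\in\mathbb R^k\times\mathbb R^k$ *$g$-separated* if, for all $l\le k$ and $\beta\in\mathcal B_l$, the numbers $T_l-\beta(T)$ and $Q_l-\beta(Q)$ either both vanish, or have the same sign and satisfy
$$g\le|Q_l-\beta(Q)|\le\tfrac12|T_l-\beta(T)|.$$

**Step 2: a tree.** Put $\Lambda_k=L^{3^{d-k}}$. Each node of depth $k$ will carry a *width* $w\ge L$ and a $w\Lambda_k$-separated pair $(T,Q)\in\mathbb R^k\times\mathbb R^k$. The root has width $L$.

Take a node of depth $k-1$ and width $w$, and set $m=2w\Lambda_k$. Consider the points $(\beta(T),\beta(Q))$ for $\beta\in\mathcal B_k$. By Step 1, any two distinct such points differ, in a suitable order, by a vector $(\delta_T,\delta_Q)$ with
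$$c_0w\Lambda_k^3\le\delta_Q\le\delta_T/2.$$
So there is a nondecreasing $\frac12$-Lipschitz function $h$ through these points that has slope $\frac12$ within distance $m$ of each $\beta(T)$. To obtain it, interpolate between these neighbourhoods with slope $(\delta_Q-m)/(\delta_T-2m)\in[0,\frac12]$, and extend by constants.

Partition $\mathbb R$ into tagged *windows* $(s,s']$ as follows. The *wide* windows are $(\beta(T)-m,\beta(T)+m]$, with tag $\beta(T)$. Divide the rest of the line into *narrow* windows of length between $1$ and $2$, each tagged by its right endpoint.

Each window defines a child. For this child, $T_k$ is the tag and $Q_k=h(T_k)$. Its width is $m$ for a wide window and $w$ for a narrow one. A narrow child is $m/2$-separated, and $m/2=w\Lambda_k$. A wide child is $c_0w\Lambda_k^3$-separated, and $c_0w\Lambda_k^3\ge m\Lambda_k$. Thus every child has the required separation.

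Write $P_k=T_k-Q_k$. Tags of distinct siblings differ by at least $1$, so their values of $P_k$ differ by at least $\frac12$, in the same order. Every point of a window lies within the child's width of the tag.

We retain only the following children.

- If species $k$ is saturating, keep the window containing $\log b_k$.
- If species $k$ is growing, keep the windows meeting $[\tau_0,\infty)$. If species $k-1$ is also growing, require in addition that $T_k\le T_{k-1}$.

In the last case the highest retained child has $T_k=T_{k-1}$ and $P_k=P_{k-1}$. We call it the *repeat child*. Its window contains the closed $L$-neighbourhood of its parent's window. For consecutive growing indices, separation gives
$$P_{k-1}-P_k\ge\tfrac12(T_{k-1}-T_k)\ge0.$$
By induction on the depth, all widths and all $|Q_k|$ are at most some $A$, which is a fixed power of $L$.

For a leaf $\omega$ with windows $(s_k,s_k']$ and a permutation $\sigma$, define
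$$\psi_{\omega,\sigma}(x)=\sum_kP_kX_{\sigma(k)}-\sum_{k\text{ growing}}n(s_k),\qquad p_{\sigma(k)}=\alpha_{\sigma(k)}P_k,\qquad q_{\sigma(k)}=\alpha_{\sigma(k)}Q_k.$$
These functions, indexed by $j=(\omega,\sigma)$, form our family.

**Step 3: leaves that do not fit.** Fix $x$. The saturating species contribute the same term to every $\psi_{\omega,\sigma}$, so in Steps 3 and 4 indices range over growing species only. The family is symmetric in their coordinates $X_k$, so we may assume these are nonincreasing. Write
$$\tau_k=\tau(X_k),\qquad D_{\omega,\sigma}=\max_k|\tau_{\sigma(k)}-T_k|,$$
and omit $\sigma$ when it is the identity. Say that $\omega$ *fits at $k$* if $s_k-L\le\tau_k\le s_k'+L$. A leaf of width $w$ that fits at every $k$ has $D_\omega\le2w$. Call the other leaves *unfit*.

We show that for each constant $R$ there is a constant $c>0$ such that, for large $L$,
$$\sum_{\omega\text{ unfit}}e^{\psi_\omega+RD_\omega}\le\exp(-e^{cL})\,W.\tag{11}$$

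Let $k$ be the first index at which $\omega$ does not fit. Put $\epsilon=A^{-2}$ and
$$Y_l=\min\{X_l,\max\{1,\epsilon X_k\}\}\qquad(l\ge k).$$
Define a leaf $\omega^*$ that agrees with $\omega$ before depth $k$ and uses, at each depth $l\ge k$, the window containing $\tau(Y_l)$. These windows are retained. Indeed, the $Y_l$ are nonincreasing and lie in $[1,X_k]$, the leaf $\omega$ fits before depth $k$, and each repeat window contains the $L$-neighbourhood of its parent's window. Since $Y_l\ge\epsilon X_l$ and $\log(1/\epsilon)=O(\log L)$, we have
$$n(s_l^*)\le Y_l,\qquad|P_l^*-\tau(Y_l)|\le2A,\qquad\tau(Y_l)\ge\tau_l-L.$$

*Case 1: $\tau_k>s_k'+L$.* Then $\tau_k>\tau_0+L$, so (9) gives $X_k\ge e^{L/\gamma-1}$ and hence $Y_k=\epsilon X_k$. Since $\tau(Y_k)>s_k'$, we have $P_k^*\ge P_k+\frac12$.

If $l>k$ and $X_l\ge Y_k$, then $\omega^*$ uses repeat children up to depth $l$, so $P_l^*=P_k^*\ge P_l$. If $X_l<Y_k$, then $Y_l=X_l$, and (9) gives
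$$(P_l-P_l^*)X_l\le(P_k^*-P_l^*)X_l\le\big(4A+\tau(Y_k)-\tau(X_l)\big)X_l\le(4A+\gamma)Y_k.$$
Therefore
$$\psi_{\omega^*}-\psi_\omega\ge\tfrac12X_k-d(4A+\gamma+1)\epsilon X_k\ge\tfrac14X_k.$$

*Case 2: $\tau_k<s_k-L$.* Put $n=n(s_k)$, so that $\tau(n)=s_k$. By (9), $X_l\le e^{1-L/\gamma}n$ for $l\ge k$. Also $P_l\le\tau(n)+2A$ and $P_l^*\ge\tau_l-3A$. The function $X(1+\log(n/X))$ increases on $(0,n]$, so
$$(P_l-P_l^*)X_l\le\big(5A+\gamma+\gamma\log(n/X_l)\big)X_l\le(5A+L)e^{1-L/\gamma}n.$$
Therefore
$$\psi_{\omega^*}-\psi_\omega\ge n-d(5A+L+1)e^{1-L/\gamma}n\ge\tfrac14n.$$

Put $t=\max\{\tau_k,s_k\}-\tau_0\ge L$. In both cases (9) gives
$$\psi_{\omega^*}-\psi_\omega\ge\tfrac14e^{t/\gamma-1}.$$
For $l\ge k$, both $T_l$ and $\tau_l$ lie in $[\tau_0-A,\tau_0+t+A]$. Hence $D_\omega\le t+2A$.

The leaf $\omega^*$ depends only on $k$ and the ancestor of $\omega$ at depth $k-1$, and each leaf arises from at most $d$ such choices. For each choice and each integer $i$, at most $(i+2A+2)^d$ leaves $\omega$ have $\lfloor t\rfloor=i$. So the left side of (11) is at most
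$$d\sum_{\omega^*}e^{\psi_{\omega^*}}\sum_{i\ge L}(i+2A+2)^d\exp\Big(R(i+2A+1)-\tfrac14e^{i/\gamma-1}\Big).$$
Since $A$ is polynomial in $L$, this proves (11). Only finitely many nodes fit at all their indices, so the same bound shows that $\sum_\omega e^{\psi_\omega}<\infty$.

**Step 4: permutations.** Summation by parts gives
$$\psi_\omega-\psi_{\omega,\sigma}=\sum_{i<d}(P_i-P_{i+1})\sum_{k\le i}(X_k-X_{\sigma(k)}),\tag{12}$$
and every term of the outer sum is nonnegative. In particular $W<\infty$.

Suppose $D:=D_{\omega,\sigma}\ge8d\max\{D_\omega,L\}$. Then $|T_{\sigma(k)}-T_k|\ge D/2$ for some $k$. Some consecutive pair $i,i+1$ between $k$ and $\sigma(k)$ has $T_i-T_{i+1}\ge D/(2d)$, and hence $\tau_i-\tau_{i+1}\ge D/(4d)$. The permutation $\sigma$ does not preserve the set of indices at most $i$. By (12) and (9),
$$\psi_\omega-\psi_{\omega,\sigma}\ge X_i-X_{i+1}\ge e^{D/(4d\gamma)-1}-1.$$
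For such pairs, $e^{\psi_{\omega,\sigma}+RD}\le\exp(-e^{cL})e^{\psi_\omega}$, with a constant $c>0$.

Let $w(\omega)$ be the width of $\omega$. Any other pair with $D_{\omega,\sigma}>16d\,w(\omega)$ has $D_\omega>2w(\omega)$ and $D_{\omega,\sigma}\le8dD_\omega$. Its leaf is unfit, so (11) applies with $8dR$ in place of $R$. After decreasing $c$, we obtain
$$\sum_{D_{\omega,\sigma}>16d\,w(\omega)}e^{\psi_{\omega,\sigma}+RD_{\omega,\sigma}}\le2\,d!\exp(-e^{cL})\,W.\tag{13}$$

**Step 5: choice of constants.** There is a constant $R\ge1$ such that $\Delta_j(x)\le R(D_{\omega,\sigma}+w(\omega))$ for $j=(\omega,\sigma)$. Set $a_j=R(16d+1)w(\omega)$.

If $\Delta_j(x)>a_j$, then $j$ occurs in (13). The additional factors in (8) are at most $e^{O(A)}$, so (8) follows for large $L$.

Finally, let $v\in\mathbb Z^d$ with $|v|\le N$. By Step 1 and separation, $p_j\cdot v$ and $q_j\cdot v$ either both vanish, or have the same sign and modulus at least $c_0w(\omega)L$. This exceeds $Na_j$ for large $L$. Fixing $L$ fixes $A_0$. ∎

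## 5. Proof of Theorem 1

**Conservative networks.** Regularity and doubling give
$$\log\lambda_r(x)=u(x)\cdot y_r+O(1)\qquad(x\ge y_r),$$
with a constant depending only on the network, $\alpha$, $\rho$ and $K$. Choose $N$ as in Proposition 6, and so large that $\Delta(x)\le N(1+|u(x)-p-q|)$ for all $p,q,x$. Take the family from Proposition 7, and fix $x'\in\Gamma$.

For each $j$,
$$\sum_x\pi(x)e^{\psi_j(x)}\le2e^{\psi_j(x')}+e^{N(a_j+|q_j|)}\sum_{x:\,\Delta_j(x)>a_j}\pi(x)e^{\psi_j(x)+\Delta_j(x)}.$$
Indeed, if (5) holds, Proposition 6 bounds the left side by $2\min_\Gamma e^{\psi_j}$. If (5) fails, the second term alone is an upper bound. Summing over $j$ and using (8) gives $\pi(W)\le2W(x')+\frac12\pi(W)$. Since $\Gamma$ is finite,
$$\pi(W)\le4W(x').\tag{14}$$

By (8), the indices with $\Delta_j(x)\le a_j$ carry at least half of $W(x)$. They satisfy $|p_j-u(x)|\le A_0$. Hence, for the unit vectors $e_i$,
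$$W(x\pm e_i)\ge\tfrac12e^{\pm u_i(x)-A_0}W(x)$$
whenever $x\pm e_i\in\mathbb N^d$. Applying this at $x$ and at $x+e_i$ gives
$$\log W(x+e_i)-\log W(x)=\log\theta_i(x_i+1)+O(1).$$
So $\log W-\log\Theta$ is Lipschitz, with a constant independent of the $b_i$ and depending on $\ell$ only through $\rho$. Now (14) gives (3).

**General networks.** Let $R=\max_r|y_r|$. Add a saturating species $0$ with $b_0=1$, replace each complex $y$ by $(R-|y|,y)$, and use the rates $\lambda_r(x)\mathbf 1\{x_0\ge R-|y_r|\}$. The new network is conservative and weakly reversible, and its kinetics is regular with the same $K$.

The class of $(n-|x'|,x')$ projects bijectively onto a finite set $\Gamma_n\subseteq\Gamma$, and $\Gamma_n$ increases to $\Gamma$. On this class $|x_0-x_0'|\le|x-x'|$. So the stationary distributions $\pi_n$ satisfy (3) with one constant $C\ge1$.

The hypothesis on the $b_i$, together with $\ell\to\infty$, gives $\Theta(x)\ge c\,e^{2C|x|}$ on $\Gamma$ for some $c>0$. Thus $\pi_n(x)\le c'e^{-|x|}$ uniformly in $n$, and a subsequence converges to a probability measure $\pi$ on $\Gamma$. By Fatou's lemma, $\pi$ satisfies (3). It also satisfies the balance equations, since each has finitely many terms and is unaffected by the truncation for large $n$.

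By doubling, the total rate $\lambda=\sum_r\lambda_r$ grows at most polynomially, so $\sum_x\pi(x)\lambda(x)<\infty$. Unless $\Gamma$ is a single absorbing state, $\pi\lambda$ is a finite nonzero invariant measure of the irreducible jump chain. The jump chain is therefore recurrent, which excludes explosion. A non-explosive irreducible chain with an invariant distribution is positive recurrent, and that distribution is unique [11, §3.5]. In particular, $\pi$ does not depend on $x'$. ∎

## 6. Proof of Theorem 3

Dividing all rates by $V$ does not change $\pi^V$. The resulting kinetics is regular with $\ell(n)=n/V$, $\rho=2$, and $K$ independent of $V$. Theorem 1 and Stirling's bounds give, for $x,x'\in\Gamma^V$,
$$-\frac{\log\pi^V(x)}V\ge\mathcal V(x/V)-\mathcal V(x'/V)-C\frac{|x-x'|}V-O\Big(\frac{\log(2+|x'|)}V\Big).\tag{15}$$

We first record a fact about paths. Let $\Lambda$ be the lattice generated by the reaction vectors. It has full rank in $S$, and by weak reversibility each of its elements is a sum of reaction vectors. Two points of $x^V+\Lambda$ can therefore be joined by adding $O(\text{their distance})$ reaction vectors, while staying within bounded distance of the segment between them. If both endpoints have all coordinates large enough, every step is enabled. In particular, all such points lie in $\Gamma^V$ for large $V$.

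**(a)** Take $x'=x^V$ in (15). Since $\mathcal V$ grows superlinearly, there is $R\ge2$ such that $\pi^V(x)\le e^{-|x|}$ whenever $|x|\ge RV$ and $V$ is large.

Now suppose $\xi=x/V$ satisfies $|\xi|\le R$ and $\min_i\xi_i<s$. Put $\xi^V=x^V/V$ and $\xi'=(1-s)\xi+s\xi^V$. By convexity,
$$\mathcal V(\xi)-\mathcal V(\xi')\ge s\sum_i\alpha_i(\xi_i-\xi_i^V)\log\xi_i'.$$
Each summand is at least $\alpha_i(\xi_i-\xi_i^V)\log\xi_i^V$, which is bounded below. A summand with $\xi_i<s$ tends to $+\infty$ as $s\to0$, uniformly for large $V$. So we can fix $s$ for which the right side is at least $C|\xi-\xi'|+s$.

Some $x'\in\Gamma^V$ lies within bounded distance of $V\xi'$. Then (15) gives $\pi^V(x)\le e^{-sV/2}$ for large $V$. There are $O(V^d)$ such states $x$, and (a) follows.

**(b)** When $x/V$ stays in a compact subset of the open orthant, all rates are comparable to $V$. The balance equation gives $\pi^V(x')\lambda(x')\ge\pi^V(x)\lambda_r(x)$ for each jump $x\to x'$ by reaction $r$. Along the paths above, this shows that $-V^{-1}\log\pi^V$ is Lipschitz in $x/V$ on each compact box in the open orthant, uniformly in $V$.

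By (a), some state with $x/V\in[\eta,1/\eta]^d$ has mass at least $cV^{-d}$. Every point of $\mathcal P$ is a limit of points of $\Gamma^V/V$. The Arzelà–Ascoli argument therefore gives a subsequential limit $\Phi\ge0$ that is locally Lipschitz and has a zero. By (a), $\Phi\ge\eta$ outside $[\eta,1/\eta]^d$, so the zero set is compact. The lower bound on $\Phi$ follows from (15).

Let $\xi(\cdot)$ solve (4) in $\mathcal P$ on $[0,t]$, and let $x\in\Gamma^V$ with $x/V\to\xi(0)$. The rates divided by $V$ converge locally uniformly in the open orthant to the smooth rates in (4). By Kurtz's law of large numbers [12], the chain $X$ started at $x$ satisfies $X(t)/V\to\xi(t)$ in probability. Stationarity gives, for each $\epsilon>0$ and large $V$,
$$\pi^V\{x':|x'/V-\xi(t)|\le\epsilon\}\ge\tfrac12\pi^V(x).$$
The set on the left has $O(V^d)$ points. Letting $V\to\infty$ and then $\epsilon\to0$ gives $\Phi(\xi(t))\le\Phi(\xi(0))$. ∎

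## 7. Proof of Theorem 4

We use oscillations of the $\theta_i$ to confine the chain to a winding path, and the rate constants to drive it along that path.

Let $\chi(j)=1$ if $j$ is a power of $2$ and $\chi(j)=0$ otherwise, and put $\bar\chi=1-\chi$. Set $g=h=0$ on $\{0,1,2\}$. For $j\ge1$, with $\{\cdot\}$ denoting the fractional part, set
$$g(3j)=19\bar\chi(j),\quad g(3j+1)=19\chi(j),\quad g(3j+2)=19\chi(j)+16\{\log_2j\},$$
$$h(3j)=3\bar\chi(j),\quad h(3j+1)=3\chi(j),\quad h(3j+2)=0.$$
The species are $A,B,C,U,D$. Let $\theta_U(n)=\theta_D(n)=n$ and $\theta_B(n)=n^4$, and define $\theta_A,\theta_C$ by
$$\theta_A(1)\cdots\theta_A(n)=(n!)^{20}n^{g(n)},\qquad\theta_C(1)\cdots\theta_C(n)=(n!)^4n^{h(n)}.$$
Since $0\le g\le19$ and $0\le h\le3$, all these functions lie between $n$ and $n^{39}$.

For $G\in\{U,D\}$, write
$$[G,i,c]=G+(3i+5)A+(c-15i+2)B+(3c+5)C,$$
$$z(j,r;k,s)=(3j+r)A+(k-15j-5r-s)B+(3k+s)C.$$
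The table lists the reactions, their effect on these states, and the unused molecules $z$. Forward rate constants equal $\kappa\ge1$, and backward ones equal $1$.

| | Reaction | Forward jump | Unused molecules |
|---|---|---|---|
| 1 | $U+29B+3C\rightleftharpoons U+3A+14B+3C$ | $[U,i,c]\to[U,i+1,c]$ | $z(i+1,2;c,2)$ |
| 2 | $U+2A+17B+C\rightleftharpoons D+2A+18B+4C$ | $[U,i,c]\to[D,i,c+1]$ | $z(i+1,0;c+1,1)$ |
| 3 | $U+2A+16B+2C\rightleftharpoons U+5A+2B+5C$ | $[U,i,c]\to[U,i+1,c+1]$ | $z(i+1,0;c+1,0)$ |
| 4 | $D+4A+9B+3C\rightleftharpoons D+A+24B+3C$ | $[D,i,c]\to[D,i-1,c]$ | $z(i,1;c,2)$ |
| 5 | $D+5A+3B+4C\rightleftharpoons U+5A+3B+4C$ | $[D,i,c]\to[U,i,c]$ | $z(i,0;c,1)$ |

Define an infinite simple path of forward jumps, in stages $M=32,64,128,\dots$. Stage $M$ starts at $[U,M,32M]$. Use reaction 1 until $i=2M-1$. If $c+1<64M$, use reaction 2, then reaction 4 until $i=M$, then reaction 5, and repeat. If $c+1=64M$, use reaction 3, which starts the next stage. Stage $M$ has $O(M^2)$ states, and throughout it the counts of $A,B,C$ are comparable to $M$.

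The vector $z=z(j,r;k,s)$ satisfies $20z_A+4z_B+4z_C=16k$. At a state $x=[G,i,c]$ of stage $M$, a jump leaving $z$ unused therefore has
$$\Theta(x)/\Theta(z)\asymp R(x)M^{-E},\qquad E=16(k-c)+g(3j+r)+h(3k+s).$$
Here $R(x)$ does not depend on the jump, and the implied constants are absolute. Write $+$ and $-$ for the two directions of a reaction. At $[U,i,c]$ the values of $E$ are
$$\begin{aligned}
1^+&:\ g(3i+5),&1^-&:\ g(3i+2),\\
2^+&:\ 16+19\bar\chi(i+1)+3\chi(c+1),\quad&5^-&:\ 19\bar\chi(i)+3\chi(c),\\
3^+&:\ 16+19\bar\chi(i+1)+3\bar\chi(c+1),&3^-&:\ 19\bar\chi(i)+3\bar\chi(c).
\end{aligned}$$
At a path state $[D,i,c]$ we have $\chi(c)=0$, and the values are
$$4^+:19\chi(i),\qquad4^-:19\chi(i+1),\qquad5^+:19\bar\chi(i),\qquad2^-:19\bar\chi(i+1).$$

Put $E_0=16\log_2(i/M)$ at $U$-states and $E_0=0$ at $D$-states. In each of the cases $i=M$, $M<i<2M-1$ and $i=2M-1$, these lists show that the two jumps along the path have $E=E_0+O(1/M)$, while all other jumps have $E\ge E_0+3$. Fix $\kappa$ large. Then, at every path state after the first:

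- the forward rate is at least twice the backward rate;
- the rate of all other jumps is $O(M^{-3})$ times the forward rate;
- the forward rate is at least $M^4$, since every complex contains $B$ and all $\theta_i\ge1$.

Let $Y$ be the birth–death chain on the path obtained by suppressing the other jumps. Start it at the beginning of a late stage $M_0$. It visits each state at most three times in expectation, and with probability at least $\frac12$ it never moves behind its starting point. Its expected lifetime is at most $\sum_MO(M^2)M^{-4}<\infty$.

Couple the original chain with $Y$ until the first suppressed jump. The probability that such a jump occurs in a stage $M\ge M_0$ is at most $\sum_{M\ge M_0}O(M^2\cdot M^{-3})=O(1/M_0)$, where the sum runs over powers of $2$. For large $M_0$ this is below $\frac14$. The original chain then explodes with probability at least $\frac14$. ∎

## 8. What remains open

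We do not prove a pointwise lower bound matching Corollary 2 for every network, nor uniqueness of the limit in Theorem 3(b). Theorems 1 and 4 also leave open whether positive recurrence holds for all nondecreasing unbounded $\theta_i$ with unrelated growth rates.
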